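# A functional equation for the beta function of a knot

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $K\subset\mathbb R^3$ be a smooth knot of length $l$, with arc-length parameterization $\gamma:\mathbb R/l\mathbb Z\to K$, curvature $\kappa$ and torsion $\tau$. We write $r(x,y)=\|\gamma(y)-\gamma(x)\|$ for the length of a chord. The beta function of $K$ is defined for $\operatorname{Re}s>0$ by

$$B_K(s)=\int_{K\times K}r^s\,dx\,dy.$$

This note gives a short proof of the following result of Brylinski [**Br**].

**Theorem 0.1.** *The function $B_K$ has a meromorphic continuation to $\mathbb C$, which is holomorphic except for at most simple poles at $-1,-3,-5,\dots$. For each $j\ge 0$ we have*

$$\operatorname{Res}_{s=-2j-1}B_K(s)=\int_KP_j\,dx,$$

*where $P_j$ is an explicitly computable polynomial in $\kappa$, $\tau$ and their derivatives, the same for all knots.*

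The proof is contained in §2 and §3, and formula (3-2) gives $P_j$. Sections 1 and 4 are illustrations.

The earlier proofs known to us share a plan. One cuts out a neighborhood of the diagonal and reduces to an integral $\int_0^\epsilon t^s\varphi\,dt$. One then subtracts from $\varphi$ a Taylor polynomial of arbitrary order, controls the remainder, and removes half of the poles by a parity argument. In [**Br**] and in Fuller and Vemuri [**F-V**], the function $\varphi$ depends on $s$, so the remainder must also be controlled in $s$. O'Hara and Solanes [**O-S**] avoid this by taking the chord length as the variable, which requires inverting it uniformly along $K$. A concise version of their argument for curves, written for Legendrian knots, is in [**M-O**, §2].

We replace all these steps by the identity $H_s\,r^s=s(s-1)\,r^{s-2}$, where $H_s$ is $\partial_y^2$ plus a potential. The point is that this potential is smooth on the whole of $K\times K$. Integration by parts around the knot then continues $B_K$ in the way one continues the gamma function. The poles and residues are read off from the two operators $H_0$ and $H_1$.

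Continuing complex powers by such an identity is a classical idea [**G-S**], [**Be**]. For round spheres it is carried out, residues included, by Clerc [**C**, §3]. Brylinski notes in [**Br**, §1] that integration by parts gives a functional equation for the circle. In [**Br**, §5] he finds an equation with the same factor $s(s-1)$ for an operator on the space of all knots, but he does not use it for the continuation. What appears to be new here is the operator $H_s$ for an arbitrary knot. The factorization of the chord in §2 is standard, and no result of the cited papers is used in the proof.

## 1. The model of the round circle

Throughout, a prime on a function of $(x,y)$ denotes $\partial/\partial y$.

On the unit circle we have $r=2\sin\frac{y-x}{2}$ for $x<y<x+2\pi$, so that

$$1-(r')^2=\tfrac14r^2,\qquad r''=-\tfrac14r.$$

It follows that $(r^s)''+\frac{s^2}{4}r^s=s(s-1)r^{s-2}$. Integrating for $\operatorname{Re}s>2$ gives Brylinski's relation $sB_K(s)=4(s-1)B_K(s-2)$, which continues $B_K$ to the left two units at a time.

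For a general knot, the constants $\frac14$ and $-\frac14$ become smooth functions, and the same argument goes through.

## 2. A Bernstein-Sato equation along the knot

Since $K$ is embedded, $r$ is smooth and positive off the diagonal of $K\times K$. There we put

$$U=\frac{1-(r')^2}{r^2},\qquad V=\frac{r''}{r},\qquad H_s=\frac{\partial^2}{\partial y^2}+s(s-1)U-sV.$$

The chain rule gives $(r^s)''=s(s-1)r^{s-2}(r')^2+sr^{s-1}r''$, which is the equation

$$H_s\,r^s=s(s-1)\,r^{s-2}.\tag{2-1}$$

**Proposition 2.1.** *The functions $U$ and $V$ extend smoothly to $K\times K$.*

**Proof.** Near the diagonal put $t=y-x$. Then

$$r=|t|\,w,\qquad w=\Big\|\int_0^1\gamma'(x+ut)\,du\Big\|.$$

At $t=0$ we have $w=1$, so $w$ is smooth and positive nearby. At $t=0$ we also have $w'=\frac12\gamma'\cdot\gamma''=0$. Replacing $r$ by $-r$ changes neither $U$ nor $V$, so on both sides of the diagonal

$$U=\frac{1-(w+tw')^2}{t^2w^2},\qquad V=\frac{2w'+tw''}{tw}.\tag{2-2}$$

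The first numerator is $O(t^2)$ and the second is $O(t)$. A smooth function vanishing at $t=0$ is $t$ times a smooth function, so both quotients are smooth. ∎

Thus $H_s$ acts on the smooth functions on $K\times K$, and we can move it from one factor of an integral to the other.

**Proposition 2.2.** *For every smooth function $f$ on $K\times K$ and every $x$, we have*

$$\int_Kr^s\,H_sf\,dy=\begin{cases}s(s-1)\int_Kr^{s-2}f\,dy&\text{if }\operatorname{Re}s>2,\\[1mm] 2f(x,x)&\text{if }s=1,\\[1mm] 0&\text{if }s=0.\end{cases}$$

**Proof.** By (2-1), on the interval $x<y<x+l$ we have

$$r^sH_sf-s(s-1)r^{s-2}f=\big(r^sf'-s\,r^{s-1}r'f\big)'.$$

Integrate over this interval. At both ends $r\to0$, while $r'\to1$ at the left end and $r'\to-1$ at the right end. Hence the boundary terms vanish for $\operatorname{Re}s>2$, and they add up to $2f(x,x)$ for $s=1$. For $s=0$ the assertion is just $\int_Kf''\,dy=0$. ∎

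## 3. The continuation for a smooth knot

We now prove Theorem 0.1. Let $\operatorname{Re}s>0$ and $n\ge1$. Apply the first case of Proposition 2.2 with the exponents $s+2,s+4,\dots,s+2n$ in turn, starting from $f=1$, and integrate over $x$. This gives

$$B_K(s)=\frac{1}{(s+1)(s+2)\cdots(s+2n)}\int_{K\times K}r^{s+2n}\;H_{s+2n}\cdots H_{s+4}H_{s+2}\,1\;dx\,dy.\tag{3-1}$$

The function $H_{s+2n}\cdots H_{s+2}1$ is a polynomial in $s$ with smooth coefficients, and $r$ is comparable to $|y-x|$ near the diagonal. So the integral is holomorphic for $\operatorname{Re}s>-2n-1$. As $n$ is arbitrary, $B_K$ is meromorphic on $\mathbb C$, with at most simple poles at the negative integers.

At $s=-2n$, the leftmost operator in (3-1) is $H_0$. The integral vanishes by Proposition 2.2, so there is no pole.

At $s=-2j-1$, take $n=j+1$. The leftmost operator is now $H_1$, and the non-zero factors of the denominator have product $(2j)!$. By Proposition 2.2 the residue is $\int_KP_j\,dx$, where

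$$P_j(x)=\frac{2}{(2j)!}\,\big(H_{-1}H_{-3}\cdots H_{1-2j}\,1\big)(x,x).\tag{3-2}$$

For $j=0$ the product of operators is empty and $P_0=2$.

It remains to see that $P_j$ is a polynomial of the stated kind. The Taylor series in $t$ of $w^2$ is

$$\sum_{p,q\ge1}\frac{\gamma^{(p)}(x)\cdot\gamma^{(q)}(x)}{p!\,q!}\,t^{p+q-2},$$

with constant term $1$. Hence the Taylor coefficients of $w$ and $1/w$ are universal polynomials in the scalar products $\gamma^{(p)}\cdot\gamma^{(q)}$. By (2-2) so are those of $U$ and $V$, and by (3-2) so is $P_j$. Finally, the Frenet equations express the components of each $\gamma^{(p)}$ in the Frenet frame as polynomials in $\kappa$, $\tau$ and their derivatives. This proves Theorem 0.1. ∎

The torsion is undefined where $\kappa=0$, but this imposes no restriction on $K$. Formula (3-2) defines a smooth function on every knot, and for $j\ge1$ the zeros of $\kappa$ contribute nothing to its integral. Indeed, the isolated zeros are countable. At a non-isolated zero, $\gamma''$ vanishes to infinite order, so the Taylor series of $U$ and $V$ are zero and $P_j=0$.

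## 4. The first residues

Write $tw=t+at^3+bt^4+ct^5+O(t^6)$. From (2-2) we get

$$U=-6a-8bt+(3a^2-10c)t^2+O(t^3),\qquad V=6a+12bt+(20c-6a^2)t^2+O(t^3).$$

We have $H_{-1}=\partial_t^2+2U+V$ and $H_{-3}1=12U+3V$, so (3-2) gives

$$P_1=-6a,\qquad P_2=30a^2-10c.$$

The Frenet equations yield

$$r^2=t^2-\frac{\kappa^2}{12}t^4-\frac{\kappa\kappa'}{12}t^5+\Big(\frac{\kappa^4+\kappa^2\tau^2}{360}-\frac{(\kappa')^2}{45}-\frac{\kappa\kappa''}{40}\Big)t^6+O(t^7).$$

The coefficients of $t^4$ and $t^6$ here are $2a$ and $a^2+2c$. Solving for $a$ and $c$, we obtain

**Proposition 4.1.** *The residues of $B_K$ at $-1$, $-3$ and $-5$ are the integrals over $K$ of*

$$P_0=2,\qquad P_1=\frac{\kappa^2}{4},\qquad P_2=\frac{3\kappa^4}{64}-\frac{\kappa^2\tau^2}{72}+\frac{(\kappa')^2}{9}+\frac{\kappa\kappa''}{8}.$$

These values are known. The last two agree with the corrections to the formulas of [**Br**] made in [**O-S**] for $s=-3$, and by Rani and Vemuri [**R-V**, §4] for $s=-5$.
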